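# A short proof that generalized involution models pass to wreath products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marberg proved that if a finite group $H$ has a generalized involution model, then so does $H\wr S_n$. We give a short, self-contained proof. Each irreducible module of $H\wr S_n$ is generated by a tensor product of wedges. Contracting each wedge with an alternating form gives a nonzero number, so the module occurs in the proposed model. The Frobenius–Schur inequality leaves no room for anything else. The same argument gives the decomposition of every induced character in the model.

## 1. Introduction

Groups are finite and modules are complex. Let $\tau$ be an automorphism of a group $G$ with $\tau^2=1$, and write $g^*=\tau(g)^{-1}$. Then $G$ acts on
$$I(G)=\{\omega\in G:\omega^*=\omega\}$$
by $\omega\mapsto g\omega g^*$. Let $\varepsilon_1,\dots,\varepsilon_m$ represent the orbits. A *generalized involution model* [BG] consists of a linear character $\lambda_i$ of the stabilizer of each $\varepsilon_i$, such that $\bigoplus_i\operatorname{Ind}^G\lambda_i$ contains every irreducible $G$-module exactly once.

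**Theorem 1** (Marberg [M]). *If $H$ has a generalized involution model with respect to $\tau$, then for every $n\ge1$ so does $H\wr S_n$, with respect to the entrywise extension of $\tau$.*

### Previous proofs

The case $H=1$ is the involution model of $S_n$, due to Klyachko and to Inglis, Richardson and Saxl [IRS]. Other proofs of that case compute the commuting algebra [KV] or the character [APR1].

Baddeley [B] proved the case $\tau=1$. Adin, Postnikov and Roichman [APR2] treated cyclic $H$ by a character computation. Related Gelfand models were studied by Caselli and Fulci [CF] for cyclic $H$. Mazorchuk and Stroppel [MS] obtain a Gelfand model for abelian $H$ by a short reduction to the case of $S_n$.

The only proof I know for general $H$ and $\tau$ is Marberg's. It uses twisted Frobenius–Schur theory and Specht's classification of the irreducible modules of $H\wr S_n$. In addition, it uses:

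- the Inglis–Richardson–Saxl theorem;
- a character formula for wreath products and two character-sum computations [M, Lemmas 4.1–4.3];
- Mackey's theorem and an explicit summation of character degrees [M, Proposition 4.1];
- two induction formulas from [B], followed by Young's rule [M, Theorem 4.2].

### What is new

The theorem and the model are those of Marberg and Baddeley. The contribution here is the proof in Section 3, which replaces all four items above by one evaluation, equation (3). No character is computed, and the case of $S_n$ is a consequence rather than an input.

The proof uses two classical facts, which Marberg's proof also uses. Section 4 proves both from basic representation theory. Section 5, which is not needed for Theorem 1, recovers Marberg's statements about arbitrary models and about the colored Robinson–Schensted correspondence.

The evaluation (3) is a Pfaffian. I borrowed the idea from classical invariant theory, where Pfaffians give the highest weight vectors in $\operatorname{Sym}(\Lambda^2E)$ and $\operatorname{Sym}(E\oplus\Lambda^2E)$; see [Ho].

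## 2. The precise statement

### The model

Fix a generalized involution model of $H$, with orbit representatives $\varepsilon_i$, stabilizers $H_i$ and characters $\lambda_i$, for $1\le i\le m$. Let $U$ range over the irreducible $H$-modules, one from each isomorphism class. Write $i(U)$ for the unique $i$ such that $U$ occurs in $\operatorname{Ind}_{H_i}^H\lambda_i$.

View $G_n=H\wr S_n$ as the group of $n\times n$ monomial matrices with nonzero entries in $H$. Then $g^*$ is obtained by transposing $g$ and applying $*$ to its nonzero entries. Put $\varepsilon_0=\begin{pmatrix}0&1\\1&0\end{pmatrix}\in G_2$. We have
$$\begin{pmatrix}a&0\\0&b\end{pmatrix}\varepsilon_0\begin{pmatrix}a&0\\0&b\end{pmatrix}^{*}=\begin{pmatrix}0&ab^*\\ba^*&0\end{pmatrix}.\tag{1}$$
So the stabilizer $H_0$ of $\varepsilon_0$ in $G_2$ is generated by $\varepsilon_0$ and the matrices $\operatorname{diag}(h,\tau(h))$. Let $\lambda_0:H_0\to\{\pm1\}$ be the sign of the underlying permutation.

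Let $x=(x_0,\dots,x_m)$ range over the tuples of nonnegative integers with $2x_0+x_1+\dots+x_m=n$. Let $\varepsilon_x\in I(G_n)$ be block diagonal, with $x_0$ blocks $\varepsilon_0$, then $x_1$ blocks $\varepsilon_1$, and so on. Put
$$K_x=\prod_{i=0}^m H_i\wr S_{x_i}\ \le\ G_n ,$$
where $S_{x_i}$ permutes the blocks equal to $\varepsilon_i$. Let $\phi_x$ be the linear character of $K_x$ that equals $\lambda_i$ on each copy of $H_i$ and is trivial on each $S_{x_i}$. These are the subgroups and characters of [M, Theorem 4.3].

### Two classical facts

**Fact A** (twisted Frobenius–Schur; see [KM, BG]). *For any $G$ and $\tau$, the number $|I(G)|$ is at most the sum of the dimensions of the irreducible $G$-modules. If equality holds, each irreducible $G$-module has a nondegenerate symmetric bilinear form with $(gu,\tau(g)v)=(u,v)$.*

For the second fact, let $E$ be a vector space with basis $e_1,\dots,e_{2n}$, and set
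$$V=\bigoplus_U U\otimes E,$$
with $H$ acting trivially on $E$. Then $G_n$ acts on $V^{\otimes n}$: diagonal matrices act factor by factor, and permutation matrices permute the factors. Choose a nonzero vector $u_U$ in each $U$. For $1\le c\le n$, define the wedge
$$w_{U,c}=\sum_{\sigma\in S_c}\operatorname{sgn}(\sigma)\,(u_U\otimes e_{\sigma(1)})\otimes\dots\otimes(u_U\otimes e_{\sigma(c)})\in V^{\otimes c}.$$

A *shape* $\theta$ assigns a Young diagram $\theta(U)$ to each $U$, with $n$ boxes in total. Equivalently, it is a multiset of *columns* $(U,c)$ whose heights $c$ sum to $n$. Put
$$t_\theta=\bigotimes_{(U,c)\in\theta}w_{U,c},\qquad W_\theta=\mathbb CG_n\cdot t_\theta\subseteq V^{\otimes n}.$$
The module $W_\theta$ does not depend on the order of the columns. It does not depend on the vectors $u_U$ either, since $\mathbb CH\cdot u_U=U$.

**Fact B** (Specht; see [JK, Chapter 4]). *The modules $W_\theta$ are irreducible, and every irreducible $G_n$-module is isomorphic to exactly one of them.*

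### The theorem

Define a tuple $x(\theta)$ as follows. For $i\ge1$, its entry $x_i$ is the number of columns $(U,c)$ of $\theta$ with $c$ odd and $i(U)=i$. Its entry $x_0$ is $\sum_{(U,c)\in\theta}\lfloor c/2\rfloor$.

**Theorem 2.** *The elements $\varepsilon_x$ represent the distinct orbits in $I(G_n)$, the stabilizer of $\varepsilon_x$ is $K_x$, and*
$$\operatorname{Ind}_{K_x}^{G_n}\phi_x\ \cong\bigoplus_{\theta:\ x(\theta)=x}W_\theta .\tag{2}$$

Summing (2) over $x$ and using Fact B gives Theorem 1.

## 3. Proof of Theorem 2

If $\phi$ is a linear character of a subgroup $K$, call a linear functional $F$ on a module *$\phi$-equivariant* if $F(gw)=\phi(g)F(w)$ for all $g\in K$. By Frobenius reciprocity, an irreducible module occurs in $\operatorname{Ind}\phi$ if and only if it has a nonzero $\phi$-equivariant functional.

**Step 1. Orbits.** The permutation underlying $\omega\in I(G_n)$ has square $1$. So, after a simultaneous permutation of rows and columns, $\omega$ is block diagonal. Its blocks are elements of $I(H)$ or matrices $\begin{pmatrix}0&h\\h^*&0\end{pmatrix}$. By (1), the latter all lie in the orbit of $\varepsilon_0$. Thus each block lies in the orbit of exactly one $\varepsilon_i$, and we call $i$ its type.

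Any $g\in G_n$ carries the blocks of $\omega$ to those of $g\omega g^*$, preserving types. Hence the $\varepsilon_x$ represent the distinct orbits. An element fixes $\varepsilon_x$ exactly when it is a permutation of equal blocks times a block diagonal matrix that fixes each block. So the stabilizer is $K_x$.

**Step 2. Equivariant functionals.** The model for $H$ gives
$$\sum_U\dim U=\sum_{i=1}^m[H:H_i]=|I(H)|.$$
So each $U$ has a symmetric form $(\ ,\ )$ as in Fact A. Declare distinct modules $U$ to be orthogonal.

Each $U$ also has a nonzero $\lambda_{i(U)}$-equivariant functional $f_U$. Choose $u_U$ so that
$$(u_U,u_U)\,f_U(u_U)\neq0 .$$
This is possible because a product of two nonzero polynomials is nonzero.

Let $J$ be the alternating form on $E$ whose only nonzero values on basis vectors are $J(e_{2a-1},e_{2a})=1=-J(e_{2a},e_{2a-1})$. Define a functional $F_0$ on $V\otimes V$ and functionals $F_1,\dots,F_m$ on $V$ as follows. For $u\in U$ and $v\in U'$, set
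$$F_0\big((u\otimes e_a)\otimes(v\otimes e_b)\big)=(u,v)\,J(e_a,e_b),\qquad
F_i(u\otimes e_a)=\begin{cases}f_U(u)&\text{if }i=i(U),\\0&\text{otherwise.}\end{cases}$$

The functional $F_0$ is invariant under $\operatorname{diag}(h,\tau(h))$ and changes sign when its two factors are swapped. So $F_i$ is $\lambda_i$-equivariant for every $i$, including $i=0$. Therefore
$$F_x=F_0^{\otimes x_0}\otimes F_1^{\otimes x_1}\otimes\dots\otimes F_m^{\otimes x_m}:V^{\otimes n}\to\mathbb C$$
is $\phi_x$-equivariant.

**Step 3. Every irreducible occurs.** For a single column we have
$$\begin{aligned}
F_0^{\otimes k}(w_{U,2k})&=2^kk!\,(u_U,u_U)^k\neq0,\\
\big(F_0^{\otimes k}\otimes F_{i(U)}\big)(w_{U,2k+1})&=2^kk!\,(u_U,u_U)^k f_U(u_U)\neq0 .
\end{aligned}\tag{3}$$
Indeed, the term of $\sigma$ survives only if $\sigma$ permutes the pairs $\{1,2\},\dots,\{2k-1,2k\}$. There are $2^kk!$ such permutations. For each of them, both $\operatorname{sgn}(\sigma)$ and the product of the values of $J$ equal $(-1)^s$, where $s$ is the number of pairs that $\sigma$ reverses. So the surviving terms are all equal, which gives (3).

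Now take the tensor product of the functionals in (3) over the columns of $\theta$. It is nonzero on $t_\theta$. Up to the order of its factors, it is $F_x$ with $x=x(\theta)$. Hence $F_x(\pi t_\theta)\ne0$ for some $\pi\in S_n$. Since $\pi t_\theta\in W_\theta$, the module $W_\theta$ occurs in $\operatorname{Ind}_{K_x}^{G_n}\phi_x$.

**Step 4. Nothing else occurs.** By Step 3 and Fact B, the right side of (2) embeds in the left side for every $x$. Sum the dimensions, and apply Step 1 and then Fact A:
$$\sum_\theta\dim W_\theta\ \le\ \sum_x[G_n:K_x]\ =\ |I(G_n)|\ \le\ \sum_\theta\dim W_\theta .$$
So every one of these embeddings is an isomorphism. ∎

## 4. Proofs of the classical facts

The first proof is the standard trace argument. The second uses a lowest-degree argument in the manner of Macdonald [Mac].

**Proof of Fact A.** Extend $*$ linearly to an anti-automorphism of $\mathbb CG$. It permutes the basis $G$, so its trace is $|I(G)|$. It also permutes the simple factors of $\mathbb CG$, and a factor that is moved contributes $0$ to the trace.

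Consider a factor $M_d(\mathbb C)$ that is preserved. All automorphisms of $M_d(\mathbb C)$ are inner, so $A^*=Q^{-1}A^{T}Q$ for some invertible $Q$. The identity $A^{**}=A$ forces $Q^{-1}Q^T$ to be scalar, so $Q^T=\pm Q$. In the coordinate $B=QA$, the map $*$ becomes $B\mapsto\pm B^T$, which has trace $\pm d$. This proves the inequality.

If equality holds, every factor is preserved and has $Q^T=Q$. The symmetric form $(u,v)=u^TQv$ satisfies $(gu,v)=(u,g^*v)$. Replacing $v$ by $\tau(g)v$ finishes the proof. ∎

**Proof of Fact B.** Give $U\otimes e_a$ degree $a$. The group $G_n$ preserves the resulting grading of $T=V^{\otimes n}$. Fix a decomposition $T=\bigoplus_jT_j$ into homogeneous irreducible submodules.

For each $U$, choose $p_U\in\mathbb CH$ that projects $U$ onto $\mathbb Cu_U$ and kills the other irreducible $H$-modules. Given $\theta$, let $\beta\in\mathbb CG_n$ be the element that, for each column $(U,c)$, applies $p_U$ in the $c$ tensor positions of that column and then antisymmetrizes them. Then
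$$\bigoplus_j\beta T_j=\beta T=\bigotimes_{(U,c)\in\theta}\Lambda^c(u_U\otimes E).$$
The lowest-degree part of this space is the line $\mathbb Ct_\theta$. So exactly one $T_j$ of degree at most $\deg t_\theta$ is not killed by $\beta$, and this $T_j$ contains $t_\theta$. Thus $W_\theta=T_j$ is irreducible.

Any other summand isomorphic to $W_\theta$ is also not killed by $\beta$, so it has strictly larger degree. Hence $W_\theta\cong W_{\theta'}$ implies $W_\theta=W_{\theta'}$. Now $G_n$ preserves the number of tensor factors lying in each subspace $U\otimes e_a$. For $t_\theta$, this number is the length of row $a$ of $\theta(U)$. So $W_\theta=W_{\theta'}$ implies $\theta=\theta'$.

Finally, each element of $G_n$ is conjugate to a block diagonal matrix whose blocks are cyclic shifts with entries in $H$. Conjugating by diagonal matrices, we can make all nonzero entries of a block equal to $1$, except that the last is a fixed representative of some conjugacy class of $H$. So the number of conjugacy classes of $G_n$ is at most the number of multisets of pairs (class of $H$, length) with total length $n$. This equals the number of shapes, so the $W_\theta$ exhaust the irreducible modules. ∎

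## 5. Complements

### The labels are the usual ones

Put $n_U=|\theta(U)|$. The irreducible module usually labelled $\theta$, as in [JK] and [M], is induced from the $\prod_UG_{n_U}$-module
$$Y_\theta=\bigotimes_U\big(U^{\otimes n_U}\otimes S^{\theta(U)}\big),$$
where $S^\mu$ is the Specht module.

Realize $S^\mu$ in $E^{\otimes|\mu|}$ by identifying a tabloid with the basis tensor that has $e_a$ in the positions of row $a$. Polytabloids then become products of column wedges. So $Y_\theta\subseteq V^{\otimes n}$ contains $t_\theta$, with the columns grouped by $U$. The induced module therefore maps onto a submodule containing $W_\theta$. Being irreducible, it is isomorphic to $W_\theta$.

### Arbitrary models

Marberg [M, Theorem 4.2] proves (2) under a weaker hypothesis. There $H_1,\dots,H_m$ are arbitrary subgroups of $H$, with linear characters $\lambda_i$ such that $\bigoplus_{i\ge1}\operatorname{Ind}_{H_i}^H\lambda_i\cong\bigoplus_UU$. All twisted indicators of $H$ are assumed to equal $1$, which is equivalent to $\sum_U\dim U=|I(H)|$.

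Our proof covers this case. Steps 2 and 3 are unchanged. The one equality that Step 4 takes from Step 1 now follows from $|H_0|=2|H|$ and the multinomial theorem:
$$\sum_x[G_n:K_x]=\sum_{k}\frac{n!}{2^kk!\,(n-2k)!}\,|H|^k\,|I(H)|^{n-2k}=|I(G_n)| .$$
The second equality counts the elements of $I(G_n)$ by their number $k$ of $2\times2$ blocks.

### The colored Robinson–Schensted correspondence

Let $H=\langle\zeta\rangle$ with $\zeta=e^{2\pi\sqrt{-1}/r}$, and let $\tau$ be inversion. Then $I(G_n)$ is the set of symmetric matrices in $G_n$. Adin, Postnikov and Roichman [APR2, §6] define a representation on the space with basis $\{C_\omega:\omega\in I(G_n)\}$ by
$$\rho(g)C_\omega=(-1)^{p+q}\,C_{g\omega g^T}.$$
Here $p$ counts the 2-cycles of $\omega$ that are inversions of the permutation underlying $g$. For odd $r$, we have $q=0$. For even $r$, let $z_j$ be the nonzero entry in column $j$ of $g$. Then $q$ counts the indices $j$ such that $\omega_{jj}=\zeta^{2k+1}$ with $0\le k<r/2$ and $\zeta^kz_j\in\{\zeta^{r/2},\dots,\zeta^{r-1}\}$.

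Let $U_j$ be the character $z\mapsto z^j$ of $H$. The colored correspondence [SW] assigns to $\omega$ the shape $\theta$ in which $\theta(U_j)$ is the Robinson–Schensted shape of the partial permutation formed by the entries equal to $\zeta^j$.

**Corollary** ([M, Theorem 5.3]). *If $X\subseteq I(G_n)$ spans a $\rho$-invariant subspace, then that subspace is isomorphic to the direct sum of the $W_\theta$ over the distinct shapes $\theta$ of the elements of $X$.*

*Proof.* The deduction from (2) follows [M]. First we fix a model for $H$.

- For odd $r$, take $\varepsilon_1=1$ and $H_1=1$.
- For even $r$, take $\varepsilon_1=1$, $\varepsilon_2=\zeta$ and $H_1=H_2=\{\pm1\}$, with $\lambda_1$ trivial and $\lambda_2$ nontrivial.

By Frobenius reciprocity these are generalized involution models, and $\zeta^j$ lies in the orbit of $\varepsilon_{i(U_j)}$.

For $g\in K_x$ and $\omega=\varepsilon_x$, the sign $(-1)^p$ is the product of the values of $\lambda_0$ on the $2\times2$ blocks. Likewise $(-1)^q$ is the product of the values of $\lambda_2$. So $\rho(g)C_{\varepsilon_x}=\phi_x(g)C_{\varepsilon_x}$, and the orbit of $\varepsilon_x$ spans a copy of $\operatorname{Ind}_{K_x}^{G_n}\phi_x$.

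For symmetric $\omega$, the entries equal to $\zeta^j$ form an involution of a subset of $\{1,\dots,n\}$. By Schützenberger [S], every partition is the Robinson–Schensted shape of an involution, and the number of odd columns in the shape of an involution equals its number of fixed points. So every shape $\theta$ comes from some $\omega\in I(G_n)$, and every such $\omega$ lies in the orbit of $\varepsilon_{x(\theta)}$.

Thus the shapes arising from the orbit of $\varepsilon_x$ are exactly those in (2). Since $X$ is a union of orbits, the corollary follows. ∎

## References

[APR1] R. M. Adin, A. Postnikov, Y. Roichman, *Combinatorial Gelfand models*, J. Algebra 320 (2008), 1311–1325.

[APR2] R. M. Adin, A. Postnikov, Y. Roichman, *A Gelfand model for wreath products*, Israel J. Math. 179 (2010), 381–402.

[B] R. W. Baddeley, *Models and involution models for wreath products and certain Weyl groups*, J. London Math. Soc. (2) 44 (1991), 55–74.

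[BG] D. Bump, D. Ginzburg, *Generalized Frobenius–Schur numbers*, J. Algebra 278 (2004), 294–313.

[CF] F. Caselli, R. Fulci, *Refined Gelfand models for wreath products*, European J. Combin. 32 (2011), 198–216.

[Ho] R. Howe, *Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond*, in The Schur Lectures (1992), Israel Math. Conf. Proc. 8 (1995), 1–182.

[IRS] N. F. J. Inglis, R. W. Richardson, J. Saxl, *An explicit model for the complex representations of $S_n$*, Arch. Math. (Basel) 54 (1990), 258–259.

[JK] G. James, A. Kerber, *The Representation Theory of the Symmetric Group*, Addison-Wesley, 1981.

[KM] N. Kawanaka, H. Matsuyama, *A twisted version of the Frobenius–Schur indicator and multiplicity-free permutation representations*, Hokkaido Math. J. 19 (1990), 495–508.

[KV] V. Kodiyalam, D.-N. Verma, *A natural representation model for symmetric groups*, arXiv:math/0402216.

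[Mac] I. G. Macdonald, *Some irreducible representations of Weyl groups*, Bull. London Math. Soc. 4 (1972), 148–150.

[M] E. Marberg, *Generalized involution models for wreath products*, Israel J. Math. 192 (2012), 157–195. Numbering follows arXiv:1007.5078.

[MS] V. Mazorchuk, C. Stroppel, *$G(\ell,k,d)$-modules via groupoids*, arXiv:1412.4494.

[S] M.-P. Schützenberger, *La correspondance de Robinson*, Lecture Notes in Math. 579, Springer, 1977, 59–113.

[SW] D. Stanton, D. White, *A Schensted algorithm for rim hook tableaux*, J. Combin. Theory Ser. A 40 (1985), 211–247.
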